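\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\usepackage[mathcal]{eucal}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tos}{\rightrightarrows}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\title{Self-conjugate representations of a maximal monotone operator
by truncation and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Svaiter showed that every maximal monotone operator on a Banach space
has a self-conjugate convex representation, and that these
representations are the minimal ones among those which majorize their
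conjugates. We give a short direct proof of both statements. The fixed
point is the limit of an explicit decreasing sequence: one truncates
once, using the norm, and then repeatedly averages the function with
its conjugate. Neither Zorn's lemma nor reflexivity is needed.
\\
\\
2020 Mathematics Subject Classification: 47H05
\\
\\
{\sc keywords:} maximal monotone operators, self-conjugate functions,
Fitzpatrick function
\end{abstract}

\section{Introduction}

Throughout, $X$ denotes a real Banach space with dual $X^*$, and
$Z:=X\times X^*$. For $z=(x,x^*)$ and $w=(y,y^*)$ in $Z$, put
\[
\pi(z):=\la x,x^*\ra,\qquad \Phi(z,w):=\la x,y^*\ra+\la y,x^*\ra .
\]
The coupling $\Phi$ is symmetric, and
\begin{equation}\label{eq:pi}
\Phi(z,z)=2\pi(z),\qquad \pi(z-w)=\pi(z)+\pi(w)-\Phi(z,w).
\end{equation}
We regard an operator $T:X\tos X^*$ as a subset of $Z$. It is
\emph{monotone} when $\pi(z-w)\geq 0$ for all $z,w\in T$, and
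\emph{maximal monotone} when, in addition, no larger subset of $Z$ is
monotone. We fix a maximal monotone $T$; in particular,
$T\neq\emptyset$.

Fitzpatrick~\cite{fitz} described such operators by means of the family
\[
\ch(T):=\{h:Z\to\overline{\R}\;|\; h \text{ convex and l.s.c.},\
h\geq\pi,\ h=\pi \text{ on } T\}
\]
of \emph{convex representations} of $T$. Burachik and
Svaiter~\cite{bs} studied the action on this family of the conjugation
\[
\J h(z):=\sup_{w\in Z}\;\{\Phi(z,w)-h(w)\},
\]
which is the Fenchel--Legendre conjugation with the two variables
exchanged. For $h\in\ch(T)$ with $h\geq\J h$, let
\[
L(h):=\{g\in\ch(T)\;|\;h\geq g\geq\J g\}.
\]
The main theorem of Svaiter~\cite[Theorem 2.4]{sv} identifies the
minimal elements of $L(h)$ with the fixed points of $\J$ in $L(h)$.
Together with Zorn's lemma, it yields a fixed point of $\J$ in
$\ch(T)$. Our purpose is to obtain both the characterization and the
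existence from one elementary construction.

The simplest earlier proof known to us is that of Marques Alves and
Svaiter~\cite{mas}, which applies to every symmetric coupling. They
show that the functions with $h\geq\J h$ are inductively ordered, and
select a minimal one by Zorn's lemma. If this function is not fixed by
$\J$, they reach a contradiction by lowering it at a single point.
Explicit fixed points are known in reflexive spaces: see Penot and
Z\u{a}linescu~\cite{pz}, who assume a qualification condition, and
Bauschke and Wang~\cite{bw} and Ghoussoub~\cite{gh2}, who use the
proximal average.

We shall iterate the map $h\mapsto(h+\J h)/2$. This idea is due to
Dress~\cite[(1.9)]{dress}, who used it for real-valued functions, with a
metric as the coupling, to construct a retraction onto the tight span;
see also Lang~\cite[Proposition 3.1]{lang}. For monotone operators, the
same mean appears in~\cite{gh1}, within a transfinite induction, and
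in~\cite[Lemma 2.1]{gm}, combined with Zorn's lemma. Averaging alone is
not enough, however, because the equation $h=(h+\J h)/2$ says nothing
at the points where $h=+\infty$.

The step we add is a single preliminary truncation, which removes this
obstacle. It can be viewed as the lowering step of~\cite{mas} performed
at all points at once, which the norm makes possible. The resulting
proof needs no form of the axiom of choice, no biconjugates, and no
previous result on $\ch(T)$, not even that this family is nonempty or
invariant under $\J$.

Call a function \emph{proper} if it never takes the value $-\infty$ and
is finite somewhere. We use two immediate consequences of the
definition of $\J$. First, $f\leq g$ implies $\J g\leq\J f$. Second, if
$f$ is proper, then $\J f>-\infty$ and the Fenchel--Young inequality
holds:
\begin{equation}\label{eq:fy}
f(z)+\J f(w)\geq\Phi(z,w),\qquad\forall z,w\in Z.
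\end{equation}

\section{Proof of the Main Theorem}

We say that $f:Z\to\overline{\R}$ is \emph{admissible} if it is proper
and $f\geq\J f$, that is,
\begin{equation}\label{eq:adm}
f(z)+f(w)\geq\Phi(z,w),\qquad\forall z,w\in Z.
\end{equation}
No convexity is required. Taking $w=z$ shows that an admissible $f$
satisfies $f\geq\pi$. Since
$\Phi(z,w)\leq\|x\|\|y^*\|+\|y\|\|x^*\|$, the function
\[
q(x,x^*):=\tfrac12\|x\|^2+\tfrac12\|x^*\|^2
\]
is admissible. It is also finite everywhere, and we need nothing else
about it.

\begin{proposition}\label{pr:main}
Let $h$ be admissible, and define
\begin{equation}\label{eq:seq}
g_0:=\min\{h,\max\{\J h,q\}\},\qquad
g_{n+1}:=\tfrac12(g_n+\J g_n).
\end{equation}
Then $(g_n)$ decreases pointwise to a function $g$ such that
$\pi\leq g\leq h$ and $g=\J g$.
\end{proposition}

\begin{proof}
Write $m:=\max\{\J h,q\}$. The sum $g_0(z)+g_0(w)$ is one of
\[
h(z)+h(w),\quad m(z)+m(w),\quad h(z)+m(w),\quad m(z)+h(w).
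\]
Each of these is at least $\Phi(z,w)$: the first two because $h$ and
$q$ are admissible, the last two by \eqref{eq:fy}. So $g_0$ is
admissible. If $g_n$ is admissible, then $g_{n+1}\leq g_n$, and
$g_{n+1}$ is admissible too, since by \eqref{eq:fy}
\[
g_{n+1}(z)+g_{n+1}(w)
=\frac{g_n(z)+\J g_n(w)}{2}+\frac{g_n(w)+\J g_n(z)}{2}\geq\Phi(z,w).
\]
Thus $(g_n)$ decreases to some $g$ with $\pi\leq g\leq h$. Inequality
\eqref{eq:adm} passes to the limit, so $g\geq\J g$.

It remains to show that $g(z)\leq\J g(z)$ whenever $\J g(z)<+\infty$.
At such a point $\J h(z)\leq\J g(z)<+\infty$, and hence
$g(z)\leq m(z)<+\infty$. From $g\leq g_n$ we get
\[
2g_{n+1}(z)=g_n(z)+\J g_n(z)\leq g_n(z)+\J g(z).
\]
Let $n\to\infty$ and cancel the finite number $g(z)$.
\end{proof}

Denote this limit by $Ph$. Being a conjugate, $Ph$ is a supremum of
continuous affine functions, so it is convex and lower semicontinuous.
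As $\pi\leq Ph\leq h$,
\begin{equation}\label{eq:rep}
h \text{ admissible and } h=\pi \text{ on } T
\quad\Longrightarrow\quad Ph\in\ch(T).
\end{equation}

\begin{theorem}[Svaiter]\label{th:main}
Let $h\in\ch(T)$ satisfy $h\geq\J h$. An element $h_0$ of $L(h)$ is
minimal in $L(h)$ if and only if $h_0=\J h_0$. Moreover, $Ph$ is such
an element.
\end{theorem}

\begin{proof}
Every $h_0\in L(h)$ is admissible and equals $\pi$ on $T$. By
Proposition~\ref{pr:main} and \eqref{eq:rep}, $Ph_0$ is a fixed point
of $\J$ which belongs to $L(h)$ and lies below $h_0$. This applies in
particular to $h_0=h$. If $h_0$ is minimal, then $h_0=Ph_0$, and so
$h_0=\J h_0$.

For the converse we argue as in~\cite{sv}. If $h_0=\J h_0$ and
$f\in L(h)$ satisfies $f\leq h_0$, then $f\geq\J f\geq\J h_0=h_0$.
\end{proof}

Let $\delta_T$ be the function equal to $0$ on $T$ and to $+\infty$
elsewhere.

\begin{corollary}\label{co:exist}
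The function $g_T:=P(\pi+\delta_T)$ belongs to $\ch(T)$ and satisfies
$g_T=\J g_T$.
\end{corollary}

\begin{proof}
By \eqref{eq:pi} and the monotonicity of $T$, the function
$\pi+\delta_T$ is admissible. Apply Proposition~\ref{pr:main} and
\eqref{eq:rep}.
\end{proof}

The truncation in \eqref{eq:seq} cannot be left out. Let $T$ be the
identity on $X=\R$ and $h=\pi+\delta_T$. Then
$\J h(x,x^*)=(x+x^*)^2/4$, so that $(h+\J h)/2=h\neq\J h$, and
averaging from $h$ never moves. With the truncation we get $g_0=q$,
which is already a fixed point.

\section{Application}

Fixed points of $\J$ are used in~\cite{sv} to describe enlargements of
$T$ which behave like the $\ve$-subdifferential. The construction above
makes one such enlargement explicit, and comes with an error bound.

Let $(g_n)$ be the sequence \eqref{eq:seq} for $h=\pi+\delta_T$. By
\eqref{eq:pi}, the conjugate of $h$ is the Fitzpatrick function
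\[
\varphi_T(z):=\J h(z)=\pi(z)-\inf_{w\in T}\pi(z-w).
\]
Since $T$ is maximal monotone, $\varphi_T=\pi$ on $T$ and
$\varphi_T>\pi$ outside $T$. Also, $g_T\leq h$ gives
$\varphi_T\leq\J g_T=g_T$. As $q\geq\pi$, it follows that
\[
g_0\leq\max\{\varphi_T,q\}\leq g_T+(q-\pi).
\]
Moreover $\J g_n\leq\J g_T=g_T$, so $g_{n+1}\leq(g_n+g_T)/2$. By
induction,
\begin{equation}\label{eq:rate}
g_T\leq g_n\leq g_T+2^{-n}(q-\pi),\qquad n\geq 0.
\end{equation}
Hence every $g_n$ has the same effective domain as $g_T$, and the
convergence is geometric, uniformly on bounded subsets of this domain.

For $\ve\geq0$ and $x\in X$, set
\[
E^\ve(x):=\{x^*\in X^*\;|\;g_T(x,x^*)\leq\la x,x^*\ra+\ve\}.
\]
We have $E^0=T$, because $\varphi_T\leq g_T\leq\pi+\delta_T$. By
\eqref{eq:pi} and the admissibility of $g_T$, this enlargement is
\emph{additive}:
\begin{equation}\label{eq:add}
x^*\in E^\ve(x),\ y^*\in E^\eta(y)\quad\Longrightarrow\quad
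\la x-y,x^*-y^*\ra\geq-(\ve+\eta).
\end{equation}
It is also maximal for this property. Indeed, suppose that $z=(x,x^*)$
and $\ve\geq0$ satisfy the inequality in \eqref{eq:add} for all
$\eta\geq0$, $y\in X$ and $y^*\in E^\eta(y)$. Given $w=(y,y^*)$ with
$g_T(w)<+\infty$, choose $\eta=g_T(w)-\pi(w)$. By \eqref{eq:pi}, the
inequality becomes
\[
\Phi(z,w)-g_T(w)\leq\pi(z)+\ve .
\]
Taking the supremum over $w$ gives $g_T(z)=\J g_T(z)\leq\pi(z)+\ve$,
that is, $x^*\in E^\ve(x)$. The existence of a maximal additive
enlargement goes back to~\cite{sv0}. The one obtained here is
determined by $T$ and the norm of $X$ through \eqref{eq:seq}.

\end{document}
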